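\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of a linear independence result]
{A short proof of a linear independence result for sums of reciprocals of Fibonacci and Lucas numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorem of Duverney, Suzuki, and Tachiya on the linear independence of four Lambert series, attached to a coprime sequence $\{n_\ell\}_{\ell\geq1}$, at the reciprocal of a real or complex Pisot number. Their theorem implies, for instance, the linear independence over $\mathbb{Q}(\sqrt5)$ of
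\[
1,\qquad \sum_{p\text{ prime}}\frac{1}{F_{p^2}},\qquad \sum_{p\text{ prime}}\frac{1}{L_{p^2}}.
\]
The proof subtracts from the sequence of coefficients a translate of itself. It uses two congruences, one average, and the norm of an algebraic integer.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:1}
We fix once and for all odd positive integers $n_1<n_2<\cdots$ such that
\begin{itemize}
\item[$(H_1)$] $\gcd(n_i,n_j)=1$ whenever $i\neq j$,
\item[$(H_2)$] $\sum_{\ell=1}^{\infty}1/n_\ell<\infty$.
\end{itemize}
\begin{example}\label{exa:powers}
For a fixed integer $m\geq2$, one may take for the $n_\ell$ the $m$-th powers of the odd primes.
\end{example}
Erd\H{o}s \cite{Erd68} proved that
\begin{equation}\label{Erdos}
\sum_{\ell=1}^{\infty}\frac{1}{t^{n_\ell}-1}
\end{equation}
is irrational for every integer $t\geq2$. Duverney, Suzuki, and Tachiya \cite{DST} extended this to a linear independence theorem in algebraic bases. Our object is to prove their theorem, in its full generality, by a much shorter argument.

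For $i=1,3$, write $a_i(n)$ for the number of indices $\ell$ with $n_\ell\mid n$ and $n_\ell\equiv i\pmod 4$. For $j=1,2,3,4$, put
\begin{equation}\label{bs}
b_j(n):=
\begin{cases}
a_1(n)&\text{if } n\equiv j\pmod4,\\
a_3(n)&\text{if } n\equiv j+2\pmod4,\\
0&\text{otherwise},
\end{cases}
\qquad
f_j(z):=\sum_{n=1}^{\infty}b_j(n)z^n.
\end{equation}
As $0\leq b_j(n)\leq n$, these series are absolutely convergent for $|z|<1$.

\begin{thm}[{\cite[Theorem 1.1]{DST}}]\label{thm:1}
Suppose that $\alpha$ is an algebraic integer, that $|\alpha|>1$, and that every conjugate of $\alpha$ over $\mathbb{Q}$ different from $\alpha$ and $\overline{\alpha}$ has modulus less than $1$. Then
\begin{equation}\label{5numbers}
1,\quad f_1(\alpha^{-1}),\quad f_2(\alpha^{-1}),\quad f_3(\alpha^{-1}),\quad f_4(\alpha^{-1})
\end{equation}
are linearly independent over $\mathbb{Q}(\alpha)$.
\end{thm}

The hypothesis covers the Pisot numbers, their negatives, and the complex Pisot numbers. We recall the applications made in \cite{DST}. Expanding in geometric series, one finds
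\begin{align}
\sum_{\ell=1}^{\infty}\frac{z^{n_\ell}}{1\mp z^{n_\ell}}&=f_1(z)+f_3(z)\pm\bigl(f_2(z)+f_4(z)\bigr),\label{exp1}\\
\sum_{\ell=1}^{\infty}\frac{z^{n_\ell}}{1\mp z^{2n_\ell}}&=f_1(z)\pm f_3(z),\label{exp2}
\end{align}
and the choice $z=1/t$ gives the first of them.

\begin{cor}\label{cor:1}
If $t\in\mathbb{Z}$ and $|t|>1$, then
\[
1,\qquad\sum_{\ell=1}^{\infty}\frac{1}{t^{n_\ell}-1},\qquad
\sum_{\ell=1}^{\infty}\frac{1}{t^{n_\ell}+1},\qquad
\sum_{\ell=1}^{\infty}\frac{t^{n_\ell}}{t^{2n_\ell}+1}
\]
are linearly independent over $\mathbb{Q}$.
\end{cor}
In the arXiv version of \cite{DST}, the last denominator is printed as $t^{2n_\ell}-1$. The plus sign is needed, for otherwise the last series is the mean of the two before it.

Next, let $\beta=\pm\alpha^{-1}$, and consider the Lucas sequences $U_n=(\alpha^n-\beta^n)/(\alpha-\beta)$ and $V_n=\alpha^n+\beta^n$. Because the $n_\ell$ are odd, the numbers $(\alpha-\beta)^{-1}\sum_\ell1/U_{n_\ell}$ and $\sum_\ell 1/V_{n_\ell}$ are the values at $z=\alpha^{-1}$ of the two series \eqref{exp2}. This gives the second application.

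\begin{cor}\label{cor:2}
For $\alpha$ as in Theorem~\ref{thm:1}, the numbers
\[
1,\qquad\sum_{\ell=1}^{\infty}\frac{1}{U_{n_\ell}},\qquad\sum_{\ell=1}^{\infty}\frac{1}{V_{n_\ell}}
\]
are linearly independent over $\mathbb{Q}(\alpha)$.
\end{cor}

\begin{example}
The Fibonacci numbers $F_n$ and the Lucas numbers $L_n$ correspond to $\alpha=(1+\sqrt5)/2$ and $\beta=-\alpha^{-1}$. Since the prime $2$ contributes only rational terms, Example~\ref{exa:powers} shows that $1$, $\sum_p1/F_{p^m}$, $\sum_p1/L_{p^m}$ are linearly independent over $\mathbb{Q}(\sqrt5)$ for each $m\geq2$.
\end{example}

\begin{remark}\label{rmk:history}
The use of congruences together with an average over an arithmetic progression to control the tail of a Lambert series is due to Erd\H{o}s \cite{Erd48,Erd68}; see \cite{DT,Van} for later developments in integer bases. The proof in \cite{DST} follows this line. It prescribes the exact values of the $b_j(n)$ on a long block of consecutive integers, by a recursively constructed system of congruences, an inclusion-exclusion sieve, and the Prime Number Theorem. It then bounds the $b_j(n)$ on both sides of the block. It also appeals to the lower bounds of Siegel and Chamfy for $|\alpha|$, and it separates two cases according to the distribution of the $n_\ell$ modulo $4$. We shall need no prescribed block, no sieve, no prime number estimate, no lower bound beyond $|\alpha|>1$, and no case distinction.
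\end{remark}

\begin{remark}\label{rmk:credit}
The individual tools used below are known. Taking the norm of a tail is the concluding step of \cite{DST}. It is combined with averages of tails by Kaneko, Suzuki, and Tachiya \cite{KST} in their criteria for sparse series. Approximation in mean by periodic sequences under a condition such as $(H_2)$ is classical, and is familiar from the Besicovitch almost periodicity of $\mathcal{B}$-free integers; see, e.g., \cite{AN}. We also recall, without being able to give a precise reference, informal notes on \eqref{Erdos} in which tails are averaged over the multiples of a highly divisible integer. Finally, signed combinations of shifted tails occur in the much deeper proof by Tao and Ter\"av\"ainen \cite{TT} that $\sum_p1/(2^p-1)$ is irrational, a case in which $(H_2)$ fails.
\end{remark}

The rest of the paper has two parts. In Section~\ref{sec:2} we study the differences $b_j(n)-b_j(n+h)$, where $h$ is divisible by $4$ and by all of $n_1,\dots,n_\nu$ \textit{except one}. This choice is where we depart from \cite{DST}. The terms $n_\ell$ dividing $h$ cancel exactly, the terms beyond $n_\nu$ are negligible on average, and the omitted term leaves an isolated nonzero coefficient. In Section~\ref{sec:3} we deduce Theorem~\ref{thm:1}. Neither section relies on any of the works cited above.

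\section{A property of the differences $b_j(n)-b_j(n+h)$}\label{sec:2}
For $\ell\geq1$ and $j=1,2,3,4$, let $\chi_{\ell,j}$ be the characteristic function of the set of integers $n$ with
\[
n\equiv0\pmod{n_\ell},\qquad n\equiv j+n_\ell-1\pmod4.
\]
Since $n_\ell$ is odd, this set is one residue class modulo $4n_\ell$. From the definitions,
\begin{equation}\label{chi}
b_j(n)=\sum_{\ell=1}^{\infty}\chi_{\ell,j}(n),\qquad
\sum_{j=1}^{4}\chi_{\ell,j}(n)=
\begin{cases}1&\text{if } n_\ell\mid n,\\0&\text{otherwise}\end{cases}
\end{equation}
for all $n\geq1$. We write $\delta_{x,y}$ for the Kronecker delta.

\begin{lemma}\label{lem:1}
Let $s\in\{1,2,3,4\}$, $0<\theta<1$, and $\varepsilon>0$. Then there is a positive integer $h$ such that, for infinitely many positive integers $N$, the integers $e_j(n)$ defined by
\begin{equation}\label{def:e}
b_j(n)-b_j(n+h)=\delta_{j,s}\delta_{n,N}+e_j(n)
\end{equation}
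satisfy
\begin{equation}\label{small}
E(N):=\sum_{j=1}^{4}\sum_{n=1}^{\infty}|e_j(n)|\,\theta^{|n-N|}<\varepsilon.
\end{equation}
\end{lemma}

\begin{proof}
\textit{First step: the choice of $h$}. Put $C:=\sum_{m\in\mathbb{Z}}\theta^{|m|}$. Choose first a term $P:=n_\mu=2r+1$ with $r\geq1$, and then, by $(H_2)$, an index $\nu\geq\mu$, so large that
\begin{equation}\label{choice}
2\sum_{|m|\geq r}\theta^{|m|}<\frac{\varepsilon}{2},\qquad
\eta:=\sum_{\ell>\nu}\frac{1}{n_\ell}<\frac{\varepsilon}{16CP}.
\end{equation}
By $(H_1)$ and the Chinese remainder theorem, there is a positive integer $h$ with
\begin{equation}\label{cong}
h\equiv0\ \ \Bigl(\mathrm{mod}\ 4\prod_{\ell\leq\nu,\ \ell\neq\mu}n_\ell\Bigr),\qquad h\equiv r\pmod P.
\end{equation}

\medskip\noindent
\textit{Second step: cancellation}. Let $\mathcal{G}$ be the set of positive integers $N$ with $\chi_{\mu,s}(N)=1$. It is an arithmetic progression of difference $4P$ consisting of multiples of $P$. Take $N\in\mathcal{G}$. By \eqref{cong}, the integer $h$ is a period of $\chi_{\ell,j}$ for all $\ell\leq\nu$ with $\ell\neq\mu$. Hence
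\[
e_j(n)=u_j(n)+\sum_{\ell>\nu}\bigl(\chi_{\ell,j}(n)-\chi_{\ell,j}(n+h)\bigr),
\]
where
\[
u_j(n):=\chi_{\mu,j}(n)-\delta_{j,s}\delta_{n,N}-\chi_{\mu,j}(n+h).
\]
Since $0\leq\delta_{j,s}\delta_{n,N}\leq\chi_{\mu,j}(n)$, we have $\sum_j|u_j(n)|\leq2$ for all $n$ by \eqref{chi}. Moreover, $u_j(n)=0$ when $|n-N|<r$. Indeed, in this range $P$ divides $n$ only for $n=N$, where $\chi_{\mu,j}(N)=\delta_{j,s}$; and $P$ does not divide $n+h$, because $n+h\equiv n-N+r\pmod P$ and $0<n-N+r<P$.

Let $w(n)$ be the number of $\ell>\nu$ with $n_\ell\mid n$. By \eqref{chi} and the first inequality in \eqref{choice}, we obtain
\begin{equation}\label{ER}
E(N)\leq\frac{\varepsilon}{2}+R(N),\qquad
R(N):=\sum_{n=1}^{\infty}\bigl(w(n)+w(n+h)\bigr)\theta^{|n-N|}.
\end{equation}

\medskip\noindent
\textit{Third step: averaging}. For every $x\geq1$ we have
\[
\sum_{1\leq n\leq x}w(n)=\sum_{\ell>\nu}\left\lfloor\frac{x}{n_\ell}\right\rfloor\leq\eta x.
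\]
We sum $R(N)$ over \textit{all} integers $1\leq N\leq X$. When $m=n-N$ is fixed, each of $n$ and $n+h$ runs through distinct positive integers not exceeding $X+|m|+h$. Therefore
\[
\sum_{N=1}^{X}R(N)\leq2\eta\sum_{m\in\mathbb{Z}}(X+|m|+h)\,\theta^{|m|}=2C\eta X+O(1)\qquad(X\to\infty).
\]
If we had $R(N)\geq\varepsilon/2$ for all but finitely many $N\in\mathcal{G}$, the left-hand side would be at least $\varepsilon X/(8P)-O(1)$. This is impossible, since $2C\eta<\varepsilon/(8P)$ by \eqref{choice}. Thus $R(N)<\varepsilon/2$ for infinitely many $N\in\mathcal{G}$, and for these $N$ the bound \eqref{small} follows from \eqref{ER}.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:3}
\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $\mathcal{O}$ be the ring of integers of $K:=\mathbb{Q}(\alpha)$, and assume that the numbers \eqref{5numbers} satisfy a nontrivial linear relation over $K$. Clearing denominators, we find $\rho_1,\dots,\rho_4\in\mathcal{O}$, with $\rho_s\neq0$ for some $s$, such that
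\[
\Theta:=\sum_{n=1}^{\infty}\frac{c(n)}{\alpha^n}\in\mathcal{O},\qquad\text{where}\quad c(n):=\sum_{j=1}^{4}\rho_jb_j(n).
\]
Let $B$ be the largest modulus of a conjugate of one of the $\rho_j$. Let $\Sigma$ be the set, possibly empty, of embeddings $\sigma:K\to\mathbb{C}$ with $\alpha^\sigma\notin\{\alpha,\overline{\alpha}\}$. Fix $\theta\in(0,1)$ such that $|\alpha|^{-1}\leq\theta$ and $|\alpha^\sigma|\leq\theta$ for all $\sigma\in\Sigma$, and fix an integer $k\geq1$ such that
\[
0<\lambda:=|\rho_s\alpha^{-k}|<\frac12.
\]

Let $h$ be given by Lemma~\ref{lem:1} for $\varepsilon:=\lambda\theta^k/B$. Then
\begin{equation}\label{Delta}
\Delta:=\sum_{n=1}^{\infty}\frac{c(n)-c(n+h)}{\alpha^n}
=(1-\alpha^h)\Theta+\sum_{n=1}^{h}c(n)\alpha^{h-n}\in\mathcal{O}.
\end{equation}
Infinitely many $N$ satisfy \eqref{small} for this $h$, and $\Delta$ does not depend on $N$. We may therefore fix such an $N$ so large that $M:=N-k$ is positive and
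\begin{equation}\label{Mlarge}
\theta^M|\Delta^\sigma|<\frac12\qquad(\sigma\in\Sigma).
\end{equation}
By \eqref{def:e},
\begin{equation}\label{diff}
c(n)-c(n+h)=\rho_s\delta_{n,N}+e(n),\qquad e(n):=\sum_{j=1}^{4}\rho_je_j(n)\in\mathcal{O}.
\end{equation}
Since $|n-M|\geq|n-N|-k$, every embedding $\sigma:K\to\mathbb{C}$, the identity included, satisfies
\begin{equation}\label{error}
\sum_{n=1}^{\infty}|e(n)^\sigma|\,\theta^{|n-M|}\leq B\theta^{-k}E(N)<\lambda.
\end{equation}

Now insert \eqref{diff} into the series \eqref{Delta}, multiply by $\alpha^M$, and move the terms with $n\leq M$ to the left. We get
\begin{equation}\label{xi}
\xi:=\alpha^M\Delta-\sum_{n=1}^{M}e(n)\alpha^{M-n}
=\rho_s\alpha^{-k}+\sum_{n>M}e(n)\alpha^{M-n}.
\end{equation}
The second expression and \eqref{error} give $|\xi-\rho_s\alpha^{-k}|<\lambda=|\rho_s\alpha^{-k}|$, so that
\[
0<|\xi|<2\lambda<1.
\]
The first expression in \eqref{xi} is a finite sum. It shows that $\xi\in\mathcal{O}$ and, by \eqref{Mlarge} and \eqref{error}, that
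\[
|\xi^\sigma|\leq\theta^M|\Delta^\sigma|+\sum_{n=1}^{M}|e(n)^\sigma|\,\theta^{M-n}<\frac12+\lambda<1\qquad(\sigma\in\Sigma).
\]
An embedding outside $\Sigma$ sends $\xi$ to $\xi$ or to $\overline{\xi}$. Hence $0<|\xi^\sigma|<1$ for every embedding $\sigma$ of $K$. The norm $\prod_\sigma\xi^\sigma$ is then a rational integer of absolute value strictly between $0$ and $1$. This contradiction proves the theorem.
\end{proof}

\begin{remark}
The modulus $4$ plays no special role. Given an integer $q\geq1$, take for $\chi_{\ell,j}$ $(1\leq j\leq q)$ the characteristic function of the class $jn_\ell$ modulo $qn_\ell$, and define $b_j(n)$ by \eqref{chi}. By $(H_1)$, every sufficiently large term $P=n_\mu$ is coprime to $q$. Sections~\ref{sec:2} and \ref{sec:3} then apply with $q$ in place of $4$, the constants $8$ and $16$ becoming $2q$ and $4q$. Thus, for $\alpha$ as in Theorem~\ref{thm:1}, the $q+1$ numbers
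\[
1,\qquad\sum_{\ell=1}^{\infty}\frac{\alpha^{(q-j)n_\ell}}{\alpha^{qn_\ell}-1}\quad(j=1,\dots,q)
\]
are linearly independent over $\mathbb{Q}(\alpha)$.
\end{remark}

\end{document}
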